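\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Limiting spectral distribution of random Hessenberg matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of an $n\times n$ matrix whose entries vanish above the $k$-th superdiagonal and are iid elsewhere. The only assumption on the entries is that they have unit variance: they may be discrete, and they need not be centered. If $k\to\infty$ and $k=o(n)$, we prove that the eigenvalues divided by $\sqrt{ek}$ obey the circular law. If $k$ is fixed, which includes ordinary Hessenberg matrices, we prove that the empirical spectral measure has a deterministic limit, which depends on the entry distribution. The main estimate controls the logarithm of the distance from a row to the preceding rows, uniformly in the dimension. The circular law is identified through a first integral of a system of differential-difference equations.
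\end{abstract}

\maketitle

\section{Introduction}

A Hessenberg matrix is a triangular matrix with one additional diagonal. Such matrices are the working form of the QR and Arnoldi algorithms, and they encode linear recursions in which each term depends on all earlier ones. Hessenberg matrices with entries drawn from a small set of integers have been studied extensively, both algebraically and by plotting their eigenvalues, under the name of Bohemian matrices \cite{CCGSS,CLPR}. Asymptotic spectral results are available for some deterministic members of this class \cite{BST} and for random Hessenberg matrices with finitely many nonzero diagonals \cite{LP}. Much less is known when the whole triangle is random. Null vectors then solve the recursion of Viswanath and Trefethen \cite{VT}, whose exponential growth rate for sign coefficients was only recently shown to exist, by Goldsheid and Zeitouni \cite{GZ}.

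In this paper we prove limit theorems for the eigenvalues of these matrices, allowing any number $k=o(n)$ of additional diagonals. We first recall what is known for other patterns of independent entries. The empirical spectral measure $\mu_A$ of an $n\times n$ matrix $A$ gives mass $1/n$ to each root of its characteristic polynomial. If $\sqrt nA$ has iid entries of unit variance, then $\mu_A$ converges to the uniform measure on the unit disk. This is the circular law, proved in this generality by Tao and Vu \cite{TV10} after work of Girko \cite{Girko}, Bai \cite{Bai} and many others; see \cite{BC}.

Dense matrices with unequal variances were treated by Cook, Hachem, Najim and Renfrew \cite{CHNR}. Circular laws for band matrices of polynomially sublinear bandwidth were obtained by Jain, Jana, Luh and O'Rourke \cite{JJLO} and by Tikhomirov \cite{Tik}. Han \cite{Han25,Han26} reached arbitrarily slowly growing bandwidths for entries with a bounded density. For block band matrices with discrete subgaussian entries, he reached bandwidths growing faster than $\log n$. For general patterns, Han and Song proved the following criterion.

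\begin{thm}[Corollary 1.5 from \cite{HS}]\label{thm:HS}
Let $\xi_{ij}$ be iid copies of a centered random variable $\xi$ of unit variance such that
\begin{equation}\label{eq:dini}
\int_0^1\sup_{w\in\C}\Pb(|\xi-w|\le t)\,\frac{dt}t<\infty .
\end{equation}
Let $S=(s_{ij})$ be $n\times n$ nonnegative matrices with $\max s_{ij}\to0$ and $\sum s_{ij}=O(n)$. Then the matrices $(\sqrt{s_{ij}}\,\xi_{ij})$ obey the circular law in probability if and only if $\frac1n\log\per(S+qI)$ tends to $q-1$ for $0<q\le1$ and to $\log q$ for $q>1$.
\end{thm}

Condition \eqref{eq:dini} excludes every distribution with an atom, and it cannot simply be dropped \cite[Remark 1.6]{HS}. The theorem also requires centered entries and vanishing variances. For Hessenberg matrices we need none of these three hypotheses.

\subsection{The model and results}

\begin{dfn}[Random $k$-Hessenberg matrix]\label{def:model}
Let $\xi$ be a complex random variable with $\E|\xi-\E\xi|^2=1$, and let $(\xi_{ij})_{i,j\ge1}$ be iid copies of $\xi$. For an integer $k\ge1$, put
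\[
x_{ij}:=\begin{cases}\xi_{ij}/\sqrt k,& j\le i+k,\\ 0,& j>i+k.\end{cases}
\]
We call $X_n:=(x_{ij})_{1\le i,j\le n}$ the \emph{random $k$-Hessenberg matrix with atom variable $\xi$}.
\end{dfn}

We use the lower Hessenberg form; its transpose has the same eigenvalues. Although about half of the entries of $X_n$ are random, the correct normalization is $\sqrt k$ rather than $\sqrt n$.

\begin{thm}[Circular law for Hessenberg matrices]\label{thm:main}
Let $X_n$ be as in Definition \ref{def:model}, where $k=k_n\to\infty$ and $k=o(n)$. Then $\mu_{X_n}$ converges weakly in probability to the uniform probability measure on the disk $\{|z|\le\sqrt e\}$.
\end{thm}

\begin{thm}[Fixed number of superdiagonals]\label{thm:fixed}
Let $X_n$ be as in Definition \ref{def:model}, where $k\ge1$ is fixed. Then $\mu_{X_n}$ converges weakly in probability to a deterministic probability measure $\mu_{k,\xi}$. If $\E\big|\log|\xi|\big|<\infty$, then $\mu_{k,\xi}$ has no atoms. If $\xi$ takes countably many values and $\Pb(\xi=0)>0$, then $\mu_{k,\xi}$ is purely atomic.
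\end{thm}

In particular, the eigenvalues of an ordinary Hessenberg matrix of random signs have a continuous limiting distribution, with no rescaling. The case $\Pb(\xi=0)>0$ of Theorem \ref{thm:fixed} is elementary, because the matrix is then block triangular. Apart from that case, we know of no atom variable for which the limit was known to exist, even when $k=1$. The last assertion shows that the hypothesis $k\to\infty$ in Theorem \ref{thm:main} cannot be removed.

The constant $e$ has a simple explanation. Conjugation by a diagonal matrix replaces $x_{ij}$ by $e^{\theta(j-i)/2k}x_{ij}$ without changing the eigenvalues. For $\theta>0$ the variances in a typical row then add up to about $e^\theta/\theta$, and the minimum of this function is $e$. For centered $\xi$ satisfying \eqref{eq:dini}, this conjugation and Theorem \ref{thm:HS} reduce Theorem \ref{thm:main} to the evaluation of a permanent, so that case is within the scope of \cite{HS}. The new cases are atomic entries, with no lower bound on the growth of $k$, and entries with nonzero mean. Matrices of zeros and ones have both features. Note that if $\E\xi\neq0$, then $\E X_n$ has rank $n-k$, so the mean is not a perturbation of small rank.

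We do not obtain a closed formula for $\mu_{k,\xi}$, and we do not consider $k$ proportional to $n$.

\subsection{Notation and overview}

Put $m:=\E\xi$. We fix $K>0$ and take $z$ in $\D_K:=\{|z|<K\}$. Unless stated otherwise, $C,c>0$ depend only on $K$ and the law of $\xi$. We write $[u]:=\{1,\dots,u\}$, which is empty if $u\le0$, and $v_J$ for the restriction of a vector $v$ to $J$. For a random function of $z$, $\|\cdot\|_{L^p}$ is the norm with respect to the product of $\Pb$ and normalized area on $\D_K$. Convergence \emph{in measure} refers to the same product. The first $i$ rows of the array generate the $\sigma$-algebra $\CF_i$. Once $k$ is given, $X_a$ denotes the upper left $a\times a$ corner of $(x_{ij})$ for every $a$.

Call $z\neq0$ \emph{regular} if, for every $k$, it is almost surely not an eigenvalue of any finite principal submatrix of $(x_{ij})$. The expected spectral measure of each submatrix has countably many atoms, so all but countably many $z$ are regular. We always assume that $z$ is regular.

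Let $r_a:=(x_{aj}-z\one_{j=a})_j$, regarded as a row vector of any length at least $a+k$. Let $R_i$ be the $i\times(i+k)$ matrix with rows $r_1,\dots,r_i$. It has rank $i$, so
\[
V_i:=\ker R_i\subset\C^{i+k}
\]
has dimension $k$. For $-k<i\le0$ we set $V_i:=\C^{i+k}$. The Hessenberg pattern gives
\begin{equation}\label{eq:nest}
v\in V_i,\quad 1\le u\le i+k\qquad\Longrightarrow\qquad v_{[u]}\in V_{u-k}.
\end{equation}
Let $P_i$ be the orthogonal projection onto $V_i$, and let $d_a$ be the distance from $r_a$ to the span of $r_1,\dots,r_{a-1}$. With $\tilde P:=P_{a-1}\oplus1$,
\begin{equation}\label{eq:update}
d_a=\|r_a\tilde P\|,\qquad P_a=\tilde P-d_a^{-2}\tilde Pr_a^*r_a\tilde P .
\end{equation}
In particular, the diagonal entry $P_i(j,j)$ is nonincreasing in $i\ge j-k$. Put
\[
Z_i:=\sum_{a=1}^i\log d_a=\frac12\log\det(R_iR_i^*).
\]
Let $Q_i$ be an $\CF_i$-measurable matrix whose columns form an orthonormal basis of $V_i$. Let $A_i$ be the $k\times k$ matrix obtained by multiplying the last $k$ rows of $X_{i+k}-z$ by $Q_i$. The base times height formula and the Cauchy--Binet formula give
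\begin{equation}\label{eq:det}
Z_{n-k}+\log|\det A_{n-k}|=\log|\det(X_n-z)|\le Z_n .
\end{equation}

We work throughout with these distances rather than with the singular values of $X_n-z$. Section \ref{sec:dist} shows that very small distances are harmless. Section \ref{sec:conv} computes the typical value of $d_a$ when $k\to\infty$. Theorems \ref{thm:main} and \ref{thm:fixed} are proved in Sections \ref{sec:main} and \ref{sec:fixed}. The estimates on sums of independent variables that we need are collected in the appendix.

The expansion of the determinant into distances follows \cite{TV10}. Computing the logarithmic potential as the growth rate of a recursion is the approach of Goldsheid and Khoruzhenko \cite{GK} for tridiagonal matrices and of Han \cite{Han25,Han26} for band matrices. In contrast with those settings, our recursion has unbounded memory.

\section{Distance to the preceding rows}\label{sec:dist}

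Let $\hat d_a$ be the distance from the last row of $X_a-z$ to the span of its other rows. Deleting columns can only decrease a distance. Hence $\hat d_a$ is a lower bound for $d_a$, and also for the distance from the $a$-th row of $X_n-z$ to the preceding rows, for every $n\ge a$.

\begin{thm}\label{thm:dist}
For all $a,k\ge1$, we have $\|\log^-\hat d_a\|_{L^2}\le Ck^4$.
\end{thm}

The important feature is that the bound does not depend on $a$. If $\xi$ has atoms and $k$ is much smaller than $\log n$, then degenerate configurations do occur somewhere in the matrix, and a union bound cannot exclude them. Theorem \ref{thm:dist} bounds their cost instead.

\subsection{Structure of null vectors}

\begin{lem}\label{lem:upper}
We have $\E d_1^2\le C$ and $\E[d_a^2\mid\CF_{a-2}]\le C$ for $a\ge2$.
\end{lem}

\begin{proof}
The first bound follows from $d_1=\|r_1\|$. For $a\ge2$,
\[
d_a\le\|(r_a-r_{a-1})(P_{a-2}\oplus I_2)\|.
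\]
The mean of $r_a-r_{a-1}$ has norm at most $|m|+2K$. Its entries are independent with variance at most $2/k$, and the projection has rank $k+2$.
\end{proof}

Null vectors are concentrated on their last $O(k)$ coordinates, in the following sense.

\begin{prop}\label{prop:decay}
For all $i>-k$ and all integers $t\ge0$,
\[
\E\sum_{j\le i+k-t}P_i(j,j)\le Cke^{-ct/k}.
\]
\end{prop}

\begin{proof}
Put $u:=i+k-t$. We may assume that $u\ge1$ and $t\ge k$. Let $\Pi$ be the coordinate projection onto $[u]$. For $a\ge a_0:=\max(0,u-k)$, let $\tau_a:=\tr(\Pi P_a)$. This sequence is nonincreasing and at most $k$. For $a\ge a_0+2$, \eqref{eq:update} gives
\[
\tau_a=\tau_{a-1}-d_a^{-2}\|r_a\tilde P\Pi\|^2,\qquad \|\tilde P\Pi\|_{\HS}^2=\tau_{a-1}.
\]
By Lemma \ref{lem:PZ}, the event $\|r_a\tilde P\Pi\|^2\ge c_0^2\tau_{a-1}/k$ has probability at least $c_0$ given $\CF_{a-1}$, and hence also given $\CF_{a-2}$. By Lemma \ref{lem:upper}, the event $d_a^2\le C$ has probability at least $1-c_0/2$ given $\CF_{a-2}$, if $C$ is large. On the intersection, $\tau_a\le(1-c/k)\tau_{a-2}$. After decreasing $c$ we get $\E\tau_a\le(1-c/k)\E\tau_{a-2}$. Since $i-a_0\ge t-k$, the claim follows by iteration.
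\end{proof}

\begin{cor}\label{cor:null}
Let $u,T,b\ge1$ be integers and let $\theta>0$.
\begin{enumerate}
\item[(i)] With probability at least $1-Ck\theta^{-2}e^{-cT/k}$, every $v\in V_{u-k}$ satisfies $\|v_{[u-T]}\|\le\theta\|v\|$.
\item[(ii)] There is a random variable $\Lambda_{b,u}\ge0$ with $\E\Lambda_{b,u}\le Ck$ such that every $v\in V_{u-k}$ satisfies $\sum_{j\le u}|x_{bj}v_j|\le\Lambda_{b,u}\|v\|$.
\end{enumerate}
\end{cor}

\begin{proof}
Every $v\in V_{u-k}$ satisfies $|v_j|^2\le P_{u-k}(j,j)\|v\|^2$. Part (i) follows from Proposition \ref{prop:decay} and Markov's inequality. For (ii), take $\Lambda_{b,u}:=\sum_{j\le u}|x_{bj}|P_{u-k}(j,j)^{1/2}$. By Cauchy--Schwarz,
\[
\E\Lambda_{b,u}\le Ck^{-1/2}\sum_{t\ge0}(ke^{-ct/k})^{1/2}\le Ck.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:dist}}

The proof rests on a dichotomy for the normal vector. If it has mass on many different scales, then its product with a new row is unlikely to be small. Otherwise it is essentially supported on a short interval, and a small distance forces $z$ to be very close to an eigenvalue of a small submatrix.

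\begin{proof}[Proof of Theorem \ref{thm:dist}]
We show that for every integer $s\ge s_0:=\max(k,C)$,
\begin{equation}\label{eq:tail}
\int_{\D_K}\Pb\big(\hat d_a\le e^{-s^4}\big)\,d^2z\le Cs^{-10}.
\end{equation}
This suffices, since it gives $\|\log^-\hat d_a\|_{L^2}^2\le s_0^8+C\sum_{s\ge s_0}(s+1)^8s^{-10}\le Ck^8$.

Let $v\in\C^a$ be an $\CF_{a-1}$-measurable unit vector annihilated by the first $a-1$ rows of $X_a-z$. Then
\[
\hat d_a=\Big|\sum_{j\le a}x_{aj}v_j-zv_a\Big|=\|(X_a-z)v\|.
\]
Extended by zeros, $v$ lies in $V_{a-1}$. By \eqref{eq:nest}, $v_{[u]}\in V_{u-k}$ for $1\le u\le a$. Put
\[
T:=s^2,\qquad\theta:=s^{-6},\qquad w_l:=\|v_{[a-lT]}\|.
\]
Since $T/k\ge s$, Corollary \ref{cor:null}(i) shows that, outside an $\CF_{a-1}$-measurable event of probability at most $Cs^{-10}$,
\begin{equation}\label{eq:lac}
w_{l+1}\le\theta w_l\qquad(0\le l<s).
\end{equation}

\emph{Case 1: \eqref{eq:lac} holds and $w_{s-1}\ge e^{-s^4/2}$.} Then $c_0w_{s-1}/(4\sqrt k)\ge e^{-s^4}$. By Lemma \ref{lem:lacunary}, the probability that $\hat d_a\le e^{-s^4}$, given $\CF_{a-1}$, is at most $(1-c_0)^s+Cs\theta^2\le Cs^{-10}$.

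\emph{Case 2: $w_{s-1}<e^{-s^4/2}$.} Let $u:=a-(s-1)T$ and $J:=[a]\setminus[u]$, so that $|J|\le s^3$. Let $Y$ be the principal submatrix of $X_a$ indexed by $J$. Put $\Lambda:=\sum_{b\in J}\Lambda_{b,u}$, with $\Lambda:=0$ if $u\le0$. We have $\E\Lambda\le Cs^4$ and $\E\|Y\|_{\HS}^2\le Cs^6$. So outside an event of probability at most $Cs^{-10}$, both $\Lambda\le s^{14}$ and $\|Y\|\le s^8$. If in addition $\hat d_a\le e^{-s^4}$, then
\[
\|(Y-z)v_J\|\le\hat d_a+\Lambda w_{s-1}\le2s^{14}e^{-s^4/2},\qquad\|v_J\|\ge\tfrac12 .
\]
It follows that
\[
|\det(Y-z)|\le4s^{14}e^{-s^4/2}(s^8+K)^{s^3}\le e^{-s^4/4}.
\]
Hence $z$ is within $e^{-s/4}$ of an eigenvalue of $Y$. The matrix $Y$ does not depend on $z$, so the set of such $z$ has area at most $\pi s^3e^{-s/2}$. Fubini's theorem now gives \eqref{eq:tail}.
\end{proof}

\section{Convergence of the distances}\label{sec:conv}

The logarithmic potential of the uniform probability measure on $\{|z|\le\sqrt e\}$ is
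\[
U(z):=\begin{cases}|z|^2/(2e),&|z|^2\le e,\\ \log|z|,&|z|^2>e.\end{cases}
\]

\begin{thm}\label{thm:conv}
Suppose that $k\to\infty$ and $k=o(n)$. For every regular $z$ and every $\varepsilon>0$,
\[
\frac1n\sum_{a=1}^n\Pb\big(|\log d_a-U(z)|>\varepsilon\big)\to0 .
\]
\end{thm}

In this section $z$ is fixed, and we write
\[
y:=|z|^2>0,\qquad p:=\frac{e^{2U(z)}-1}y\in(0,1),\qquad p':=\frac p{1+yp}.
\]
We shall see that $d_a^2$ is close to $1+yP_{a-1}(a,a)$, so we must show that $P_{a-1}(a,a)$ is usually close to $p$. We first derive equations for the diagonal of $P_i$. They are a variant of the master equations of \cite{CHNR}. We then extract the one value that we need without solving them.

\subsection{Self-consistent equations}\label{sec:sce}

Fix an integer $L\ge1$ and a number $\eta\in[0,1]$. In this subsection constants may depend on $L$ and $\eta$. The symbol $o(1)$ denotes a quantity that tends to zero in probability as $k\to\infty$, uniformly in all indices.

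Let $i\ge(L+3)k$ and $R:=R_i$. Let $W$ be the set of the last $(L+1)k$ elements of $[i]$, and define
\[
\Omega:=\eta\diag(\one_W),\qquad\Gamma:=(RR^*+\Omega)^{-1},\qquad P:=I-R^*\Gamma R .
\]
Thus $P$ is the compression to $\C^{i+k}$ of the projection onto the kernel of $(R,\ \Omega^{1/2})$, and $P=P_i$ if $\eta=0$. For a row vector $u$,
\begin{equation}\label{eq:var}
uPu^*=\min_\lambda\big(\|u-\lambda R\|^2+\lambda\Omega\lambda^*\big).
\end{equation}
So $P_i\le P\le I$, and deleting rows of $R$, together with the corresponding entries of $\Omega$, increases $P$. We also have
\begin{equation}\label{eq:trace}
\tr P=k+\eta\sum_{a\in W}\Gamma_{aa},\qquad\eta\|\Gamma_{W\times W}\|\le1,
\end{equation}
where the inequality follows from $\Gamma^{-1}\ge\Omega$. Both facts persist after deleting rows, with $k$ increased by the number of deleted rows. If $P'$ is obtained by deleting row $a$, then the Schur complement formula gives
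\begin{equation}\label{eq:schur}
\Gamma_{aa}^{-1}=\Omega_{aa}+r_aP'r_a^*,\qquad P=P'-\Gamma_{aa}P'r_a^*r_aP'.
\end{equation}
Finally, put
\[
\alpha_a:=\eta+\frac1k\sum_{j\le a+k}P_{jj},\qquad\beta_j:=1+\frac1k\sum_{b=j-k}^i\Gamma_{bb}.
\]

\begin{lem}\label{lem:row}
Let $a\in W$, and suppose that $\eta>0$ or $a=i$. If $P'$ is obtained by deleting row $a$, then
\[
\Gamma_{aa}^{-1}=\alpha_a+yP'_{aa}+o(1),\qquad P_{aa}=\frac{\alpha_aP'_{aa}}{\alpha_a+yP'_{aa}}+o(1).
\]
\end{lem}

\begin{proof}
Write $r_a=f+u-ze_a^T$, where $u:=mk^{-1/2}\one_{[a+k]}$ and $f$ is centered. We first show that the mean is negligible:
\begin{equation}\label{eq:mean}
uP'u^*=o(1).
\end{equation}
Let $M:=\lceil\sqrt k\,\rceil$, let $\bar r$ be the average of $r_{a-M},\dots,r_{a-1}$, and let $\bar f:=\bar r-\E\bar r$. Then $u=\bar r-\bar f+(u-\E\bar r)$. By \eqref{eq:var}, $\bar rP'\bar r^*\le\eta/M$. Also
\[
\|u-\E\bar r\|\le|m|\sqrt{M/k}+|z|/\sqrt M .
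\]
Let $P''\ge P'$ be obtained by deleting the rows $a-M,\dots,a$. It is independent of $\bar f$, whose entries are independent with variance at most $1/(Mk)$. Hence $\E\bar fP'\bar f^*\le\E\tr P''/(Mk)\le C/M$. These three bounds prove \eqref{eq:mean}.

The vector $f$ is independent of $P'$, so $\E|fP'e_a|^2\le1/k$. The matrix $P'-P$ is positive semidefinite of rank and norm at most one. Therefore Lemma \ref{lem:quad} gives
\[
fP'f^*=\frac1k\sum_{j\le a+k}P'_{jj}+o(1)=\alpha_a-\eta+o(1).
\]
By \eqref{eq:mean} and Cauchy--Schwarz, we conclude that
\[
r_aP'r_a^*=\alpha_a-\eta+yP'_{aa}+o(1),\qquad r_aP'e_a=-zP'_{aa}+o(1).
\]
Insert these in \eqref{eq:schur}. The denominator is bounded below, since $\alpha_a\ge\eta$ and $\alpha_i\ge1$.
\end{proof}

\begin{lem}\label{lem:col}
Let $\eta>0$ and $i-Lk<j\le i+k$. Let $P'$ be obtained by deleting row $j$ if $j\le i$, and let $P':=P$ otherwise. Then $P'_{jj}=1/\beta_j+o(1)$.
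\end{lem}

\begin{proof}
Let $R'$ be the matrix that defines $P'$, and let $h$ be its $j$-th column. The entries of $h$ are $x_{bj}$ for $j-k\le b\le i$ with $b\ne j$, and zero elsewhere. In particular $h$ is supported in $W$. Let $R''$ be $R'$ without this column, and let $\Gamma''$ be the corresponding inverse, which exists because $z$ is regular. The Sherman--Morrison formula gives
\[
P'_{jj}=(1+h^*\Gamma''h)^{-1}.
\]
The $W\times W$ block of $\Gamma''$ has norm at most $1/\eta$. Deleting a row or a column changes that block by a matrix of rank at most one and norm at most $1/\eta$, where deleted entries are read as zero. So Lemma \ref{lem:quad} gives
\[
(h-\E h)^*\Gamma''(h-\E h)=\beta_j-1+o(1).
\]

It remains to show that $(\E h)^*\Gamma''\E h=o(1)$. Let $M:=\lceil\sqrt k\,\rceil$. If $j+M>i+k$, then $\|\E h\|^2\le|m|^2M/k$, and we are done. Otherwise let $\bar h$ be the average of the columns $j+1,\dots,j+M$ of $R'$. Since $R''^*\Gamma''R''\le I$, we have $\bar h^*\Gamma''\bar h\le1/M$. The vector $\bar h-\E h$ is supported in $W$, and $\E\|\bar h-\E h\|^2\le C(M/k+1/M)$. The claim follows.
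\end{proof}

For $\eta>0$, the two lemmas combine to give
\begin{equation}\label{eq:discrete}
\begin{aligned}
&P_{jj}=1/\beta_j+o(1)&&(i<j\le i+k),\\
&P_{aa}=\frac{\alpha_a}{\alpha_a\beta_a+y}+o(1),\quad\Gamma_{aa}=\frac{\beta_a}{\alpha_a\beta_a+y}+o(1)&&(i-Lk<a\le i),\\
&\alpha_a\Gamma_{aa}\le1+o(1)&&(a\in W).
\end{aligned}
\end{equation}
All terms are bounded, so the errors also tend to zero in expectation.

\subsection{The limiting system}

We pass to the variable $x=(i-a)/k$. Given positive functions $\alpha$ and $\beta$, put
\begin{equation}\label{eq:lg}
\ell(x):=\begin{cases}1/\beta(x),&x<0,\\[2pt] \dfrac{\alpha(x)}{\alpha(x)\beta(x)+y},&x\ge0,\end{cases}
\qquad g(x):=\frac{\beta(x)}{\alpha(x)\beta(x)+y}\quad(x\ge0).
\end{equation}

\begin{dfn}
Let $\eta>0$. An \emph{$(L,\eta)$-solution} is a pair of Lipschitz functions $\alpha:[0,L+1]\to[\eta,\infty)$ and $\beta:[-1,L]\to[1,\infty)$ such that, almost everywhere,
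\begin{align}
\alpha'(x+1)&=-\ell(x)\ \text{ on }[-1,L],&\beta'(x-1)&=g(x)\ \text{ on }[0,L],\label{eq:ode}
\end{align}
and $0\le\alpha(x+1)\beta'(x)\le1$ on $[-1,L]$, with boundary conditions
\[
\beta(-1)=1,\qquad\alpha(0)=1+\kappa,\qquad\kappa:=\eta\beta(L).
\]
A \emph{global solution} is a pair of positive, locally Lipschitz functions on $[0,\infty)$ and $[-1,\infty)$ that satisfies \eqref{eq:ode} for every $L$, with $\alpha(0)=\beta(-1)=1$.
\end{dfn}

For either kind of solution, let
\[
q:=\ell\beta,\qquad\bar q(x):=\int_x^{x+1}q .
\]
Thus $q=1$ on $[-1,0)$, while $q=\alpha g=\alpha\beta/(\alpha\beta+y)$ for $x\ge0$. For a global solution we set $\kappa:=0$ and $L:=\infty$. By \eqref{eq:ode}, the derivative of $\alpha(x+1)\beta(x)$ is $q(x+1)-q(x)$ for $x\le L-1$. Hence
\begin{equation}\label{eq:flux}
\alpha(x+1)\beta(x)=\kappa+\bar q(x)\qquad(-1\le x\le L-1).
\end{equation}
Since $\beta$ is nondecreasing, $\alpha(x)\beta(x)\ge\bar q(x-1)$. As $\bar q\le1$, this gives
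\begin{equation}\label{eq:qlow}
q(x)\ge\frac{\bar q(x-1)}{1+y}\qquad(0\le x\le L).
\end{equation}

\begin{lem}\label{lem:global}
Every global solution satisfies $\beta(0)=1/p$.
\end{lem}

\begin{proof}
Put $\rho:=q/\bar q$ on $[-1,\infty)$, and $G:=\alpha\beta+y=y/(1-q)$ on $[0,\infty)$.

\emph{Two identities.} By \eqref{eq:ode} and \eqref{eq:flux}, $(\log\alpha)'(x+1)=-\rho(x)$. For $x\ge0$ we have $q(x)G(x)=\alpha(x)\beta(x)=\bar q(x)\alpha(x)/\alpha(x+1)$, and therefore
\begin{equation}\label{eq:EL}
\log G(x)=-\log\rho(x)+\int_{x-1}^x\rho .
\end{equation}
Next, \eqref{eq:ode} gives
\[
(\log G)'(x)=\ell(x)g(x+1)-\ell(x-1)g(x),
\]
and \eqref{eq:flux} gives $\ell(t)g(t+1)=\rho(t)q(t+1)$. On $[-1,0)$ this product equals $\beta'/\beta$. Since $G(0)=\beta(0)+y$, we obtain the first integral
\begin{equation}\label{eq:energy}
\log G(x)-\int_{x-1}^x\rho(t)q(t+1)\,dt=\log\Big(1+\frac y{\beta(0)}\Big)=:E\qquad(x\ge0).
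\end{equation}
We must show that $E=2U(z)$.

\emph{Boundedness.} Let $t\ge0$. Integrating \eqref{eq:qlow} over $[t,t+\frac12]$ gives $\int_{t-1/2}^tq\le(2+2y)\bar q(t)$, and so $\int_{t-1/2}^{t+1/2}q\le(3+2y)\bar q(t)$. It follows that $\int_J\rho\le3+2y$ for every interval $J\subset[0,\infty)$ of length $\frac12$. Also $\rho$ is bounded on $[-1,0]$. Thus $\int_{x-1}^x\rho$ is bounded. By \eqref{eq:energy}, $G$ is bounded. Since $G\ge y$, \eqref{eq:EL} shows that $\rho$ and $1/\rho$ are bounded.

\emph{Averaging.} For bounded $f$, let $\langle f\rangle$ be the limit of $T^{-1}\int_0^Tf$ along a fixed free ultrafilter on $\N$. This functional is linear, positive and translation invariant. By Fubini's theorem,
\[
\Big\langle f(x)\int_{x-1}^xh\Big\rangle=\Big\langle h(x)\int_x^{x+1}f\Big\rangle .
\]
In particular $\langle\bar q\rho\rangle=\langle q\rangle=\langle\bar q\rangle$. Averaging \eqref{eq:EL} against $1$ and against $q$ yields
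\begin{align}
\langle\log G-1\rangle&=\langle\rho-1-\log\rho\rangle\ge0,\label{eq:av1}\\
\langle q(\log G-1)\rangle&=-\langle\bar q\,(\rho\log\rho-\rho+1)\rangle\le0.\label{eq:av2}
\end{align}
Averaging \eqref{eq:energy} yields
\begin{equation}\label{eq:av3}
E=\langle\log G\rangle-\langle\rho(x)q(x+1)\rangle .
\end{equation}

Suppose that $y<e$, and let $q_*:=1-y/e>0$. Then $\log G-1=\log\frac{1-q_*}{1-q}$, so $(q-q_*)(\log G-1)\ge(q-q_*)^2$. By \eqref{eq:av1} and \eqref{eq:av2},
\[
\langle(q-q_*)^2\rangle+q_*\langle\rho-1-\log\rho\rangle\le0 .
\]
Both terms vanish. As $\rho$ is bounded, we get $\langle|q-q_*|\rangle=\langle|\rho-1|\rangle=0$ and $\langle\log G\rangle=1$. So \eqref{eq:av3} gives $E=1-q_*=y/e$.

Suppose that $y\ge e$. Then $\log G-1\ge-\log(1-q)\ge q$, and \eqref{eq:av2} gives $\langle q^2\rangle=0$. Since $0\le\log G-\log y\le qG/y$, \eqref{eq:av3} gives $E=\log y$.
\end{proof}

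Let $\ell_*(x):=p$ for $x<0$ and $\ell_*(x):=p'$ for $x\ge0$.

\begin{prop}\label{prop:stable}
For every $\varepsilon>0$ there are $L\in\N$ and $\delta,\eta\in(0,1]$ such that every $(L,\eta)$-solution satisfies
\[
\kappa\le\varepsilon\delta,\qquad\sup_{|x|\le\delta}|\ell(x)-\ell_*(x)|\le\varepsilon .
\]
\end{prop}

\begin{proof}
We first show that, for fixed $L$, $\kappa$ tends to zero with $\eta$, uniformly over solutions. On $[L-1,L]$ the derivative of $\alpha(x+1)\beta(x)$ is at least $-q(x)$. Together with \eqref{eq:flux}, this gives $\alpha(x+1)\beta(x)\ge\kappa$ on all of $[-1,L]$. Therefore $(\log\beta)'\le1/\kappa$, and $\kappa=\eta\beta(L)\le\eta e^{(L+1)/\kappa}$. This proves the claim.

It now suffices to find $\nu\in\N$ such that the second inequality holds with $\delta=1/\nu$ for every solution with $L=\nu$ and $\kappa\le1/\nu$. Suppose that there is a counterexample for each $\nu$. By \eqref{eq:qlow} and induction over intervals of length $\frac12$, we have $q(x)\ge(2+2y)^{-2x-1}$ on $[0,L]$. By \eqref{eq:flux}, $(\log\beta)'\le1/\bar q$ and $\alpha(x+1)\ge\bar q(x)/\beta(x)$ on $[-1,L-1]$. Moreover $\alpha\le2$ and $|\alpha'|\le1$. So on each compact interval, for large $\nu$, the functions $\alpha$ and $\beta$ are uniformly Lipschitz and bounded away from $0$ and $\infty$.

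A subsequence therefore converges locally uniformly to a global solution. The limit has $\alpha(0)=1$ and, by Lemma \ref{lem:global}, $\beta(0)=1/p$. By \eqref{eq:lg}, $\sup_{|x|\le1/\nu}|\ell-\ell_*|\to0$ along the subsequence. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Fix $\varepsilon>0$, take $L,\delta,\eta$ from Proposition \ref{prop:stable}, and put $h:=\lfloor\delta k\rfloor$. We claim that for large $n$ and all $i\ge(L+3)k$,
\begin{equation}\label{eq:window}
\frac1h\sum_{t=1}^h\E\Big(|P_i(i+t,i+t)-p|+|P_i(i+1-t,i+1-t)-p'|\Big)\le4\varepsilon .
\end{equation}
Suppose that this fails along a sequence $i=i_n$. With $P$ and $\Gamma$ as in Section \ref{sec:sce} and $j:=i-\lfloor kx\rfloor$, define step functions
\[
\ell_n(x):=P_{jj},\qquad\ell_n^0(x):=P_i(j,j),\qquad g_n(x):=\Gamma_{jj},
\]
and put
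\[
\alpha^{(n)}(x):=\eta+\frac{\tr P}k-\int_{-1}^{x-1}\ell_n,\qquad\beta^{(n)}(x):=1+\int_0^{x+1}g_n .
\]
These two functions are uniformly bounded and uniformly Lipschitz on $[0,L+1]$ and $[-1,L]$, respectively. They differ from $\alpha_j$ and $\beta_j$ by $O(1/k)$. By \eqref{eq:trace}, $\alpha^{(n)}(0)=1+\eta\beta^{(n)}(L)$.

Pass to a subsequence along which the errors in \eqref{eq:discrete}, viewed as functions of $x$, tend to zero in $L^1(dx)$ almost surely. For almost every outcome, each uniform limit point of $(\alpha^{(n)},\beta^{(n)})$ is then an $(L,\eta)$-solution, and $\ell_n$ converges in $L^1[-1,L]$ to the associated $\ell$ along the corresponding subsequence. Since $P-P_i$ is positive semidefinite, \eqref{eq:trace} also gives $\int|\ell_n-\ell_n^0|\le\eta\beta^{(n)}(L)$. By the Arzel\`a--Ascoli theorem and Proposition \ref{prop:stable}, almost surely
\[
\limsup_n\frac1\delta\int_{-\delta}^\delta|\ell_n^0-\ell_*|\le3\varepsilon .
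\]
The integrands are bounded, so the same inequality holds for the expectations. This contradicts the failure of \eqref{eq:window}.

Now let $p_a:=P_{a-1}(a,a)$ and $p_a':=P_a(a,a)$. The entry $P_i(a,a)$ is nonincreasing in $i$. So for $1\le t\le h$,
\[
(p_a-p)_+\le|P_{a-t}(a,a)-p|,\qquad(p'-p_a')_+\le|P_{a+t-1}(a,a)-p'| .
\]
Average over $t$ and over $(L+4)k\le a\le n$, and apply \eqref{eq:window}. Since $k=o(n)$ and $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:onesided}
\frac1n\sum_{a=1}^n\E\big[(p_a-p)_++(p'-p_a')_+\big]\to0 .
\end{equation}
Lemma \ref{lem:row} with $\eta=0$, $L=1$ and $i=a$ shows that, uniformly in $a\ge4k$,
\[
d_a^2=1+yp_a+o(1),\qquad p_a'=\frac{p_a}{1+yp_a}+o(1)
\]
in probability. The function $t\mapsto t/(1+yt)$ has derivative at least $(1+y)^{-2}$ on $[0,1]$. Hence $(p-p_a)_+\le(1+y)^2(p'-p_a')_++o(1)$, and \eqref{eq:onesided} gives $\frac1n\sum_a\E|p_a-p|\to0$. The theorem follows, because $1+yp=e^{2U(z)}$.
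\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Reduction to the logarithmic potential}

Put $U_n(z):=\frac1n\log|\det(X_n-z)|$. The next lemma is the usual last step of Girko's method \cite{BC}. It holds for any sequence $k=k_n$.

\begin{lem}\label{lem:girko}
Suppose that, for every $K$, $U_n$ converges in measure to a deterministic function $\gamma$. Then $\gamma$ is locally integrable, $\frac1{2\pi}\Delta\gamma$ is a probability measure, and $\mu_{X_n}$ converges to it weakly in probability.
\end{lem}

\begin{proof}
The matrix $(e^{(j-i)/2k}x_{ij})$ is similar to $X_n$. By Schur's inequality,
\[
\E\int|\lambda|^2\,d\mu_{X_n}\le\frac{\E|\xi|^2}k\sum_{t\le k}e^{t/k}\le C .
\]
So the measures $\E\mu_{X_n}$ are tight. Since $\int_{\D_K}\log^2|z-\lambda|\,d^2z\le C(1+|\lambda|^2)$, we also get $\|U_n\|_{L^2}\le C$. Hence $\|U_n-\gamma\|_{L^1}\to0$. For every smooth compactly supported $\varphi$, it follows that
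\[
\int\varphi\,d\mu_{X_n}=\frac1{2\pi}\int U_n\Delta\varphi\to\frac1{2\pi}\int\gamma\Delta\varphi
\]
in $L^1(\Pb)$. Together with tightness, this proves the lemma.
\end{proof}

\subsection{The last $k$ rows}

\begin{prop}\label{prop:last}
If $k=o(n)$, then $\frac1n\log^-|\det A_{n-k}|\to0$ in measure.
\end{prop}

\begin{proof}
For $1\le t\le k$, let $\sigma_t$ be the distance from row $n+1-t$ of $X_n-z$ to the span of the preceding rows. These are the successive distances between the rows of $A_{n-k}$, so $|\det A_{n-k}|=\prod_t\sigma_t$. By passing to subsequences we may treat two cases separately.

If $k\le n^{1/10}$, then $\sigma_t\ge\hat d_{n+1-t}$ and Theorem \ref{thm:dist} give
\[
\big\|\log^-|\det A_{n-k}|\big\|_{L^1}\le Ck^5=o(n).
\]

Suppose that $k>n^{1/10}$, and fix $z$. Let $Q:=Q_{n-k}$, and choose a set $J$ of $k$ rows that maximizes $|\det Q_J|$. By Cramer's rule, the entries of $QQ_J^{-1}$ have modulus at most $1$. Thus $\|Q_J^{-1}\|=\|QQ_J^{-1}\|\le n$. We can write
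\[
\sqrt k\,A_{n-k}Q_J^{-1}=(\xi_{bj})_{n-k<b\le n,\ j\in J}+F .
\]
Given $\CF_{n-k}$, the first matrix on the right has iid entries and is independent of $F$. By Markov's inequality, $\|F\|\le n^3\le k^{30}$ with probability $1-o(1)$. By Theorem \ref{thm:TV}, the least singular value of $A_{n-k}$ is at least $n^{-C}$ with probability $1-o(1)$. On this event $\sigma_t\ge n^{-C}$ for all $t$.

The rows preceding row $n+1-t$ have a kernel of dimension $t$. By Lemma \ref{lem:proj} and a union bound, with probability $1-o(1)$ we have $\sigma_t\ge c\sqrt{t/k}$ for all $t\ge\log^2n$. Combining the two bounds gives $\log|\det A_{n-k}|\ge-Ck-C\log^3n$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:update} and Lemma \ref{lem:proj}, there is $c_1\in(0,1)$ such that $\Pb(d_a<c_1)\le Ce^{-ck}$. Theorem \ref{thm:dist} and Cauchy--Schwarz give
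\[
\big\|(\log d_a-U)\one_{d_a<c_1}\big\|_{L^1}\le Ck^4e^{-ck/2}\to0,
\]
uniformly in $a$. By Lemma \ref{lem:upper}, the variable $(\log d_a-U)\one_{d_a\ge c_1}$ has second moment at most $C$ for each $z$. So for every $\varepsilon>0$,
\[
\E|\log d_a-U|\one_{d_a\ge c_1}\le\varepsilon+C\,\Pb(|\log d_a-U|>\varepsilon)^{1/2}.
\]
Theorem \ref{thm:conv} and dominated convergence in $z$ now show that
\[
\frac1n\sum_{a=1}^n\|\log d_a-U\|_{L^1}\to0 .
\]
Hence both $Z_n/n$ and $Z_{n-k}/n$ converge to $U$ in $L^1$. By \eqref{eq:det} and Proposition \ref{prop:last}, $U_n\to U$ in measure. Lemma \ref{lem:girko} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

In this section $k$ is fixed, and constants may depend on it. When $\Pb(\xi=0)=0$, we show that $Z_n$ is approximately superadditive.

\subsection{Anti-concentration at a junction}

Let
\[
\Xi_i:=(x_{bj})_{i<b\le i+k,\ j\le i+k}.
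\]
Then $A_i-\Xi_iQ_i$ is $\CF_i$-measurable. In the next proof we propagate the size of a null vector through the outermost diagonal. The analogous propagation through the outer blocks of a band matrix is used in \cite[Section 2]{JJLO}.

\begin{lem}\label{lem:junction}
Suppose that $\Pb(\xi=0)=0$. For every $\varepsilon>0$ there are $\delta\in(0,1)$ and $i_0$ with the following property. If $i\ge i_0$, $z\in\D_K$ is regular, and $F$ is a random $k\times k$ matrix such that $(Q_i,F)$ is independent of $\Xi_i$, then
\[
\Pb\big(|\det(\Xi_iQ_i+F)|\le\delta\big)\le\varepsilon .
\]
\end{lem}

\begin{proof}
Choose $s\ge2$ and then $\theta\le1/2$ so that the bound in Lemma \ref{lem:lacunary} is at most $\varepsilon/(3k)$. For $v\in V_i$, put $w_l(v):=\|v_{[i+k-lT]}\|$. By \eqref{eq:nest} and Corollary \ref{cor:null}(i), we can choose $T$ so that, with probability at least $1-\varepsilon/3$,
\begin{equation}\label{eq:j1}
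w_{l+1}(v)\le\theta w_l(v)\qquad(v\in V_i,\ 0\le l<s).
\end{equation}

Let $i\ge i_0:=sT$ and $u:=i+k-(s-1)T$. The rows $r_b$ with $u-k<b\le i$, restricted to the columns $u<j\le i+k$, form a lower triangular matrix $Y$ with diagonal entries $x_{b,b+k}\neq0$. The random variable $\sup_{|z|\le K}\|Y^{-1}\|$ is finite, and its law does not depend on $i$. These rows annihilate $V_i$, so Corollary \ref{cor:null}(ii) gives
\[
\|v\|\le\Big(1+\|Y^{-1}\|\sum_{u-k<b\le i}(\Lambda_{b,u}+K)\Big)w_{s-1}(v)\qquad(v\in V_i).
\]
Thus there is $\delta_1>0$, independent of $i$ and $z$, such that with probability at least $1-\varepsilon/3$,
\begin{equation}\label{eq:j2}
w_{s-1}(v)\ge\delta_1\|v\|\qquad(v\in V_i).
\end{equation}

Condition on $(Q_i,F)$, assume \eqref{eq:j1} and \eqref{eq:j2}, and reveal the rows of $\Xi_iQ_i+F$ one at a time. At each step choose a unit vector $h\in\C^k$ annihilated by the rows already revealed. The distance from the next row to their span is at least the modulus of its product with $h$. Apply Lemma \ref{lem:lacunary} to the unit vector $Q_ih\in V_i$. It shows that this distance exceeds $c_0\delta_1/(4\sqrt k)$, except with probability at most $\varepsilon/(3k)$. The lemma follows with $\delta:=(c_0\delta_1/(4\sqrt k))^k$.
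\end{proof}

\begin{prop}\label{prop:growth}
If $\Pb(\xi=0)=0$, then $Z_n/n$ converges in $L^1$ to a deterministic function $\gamma$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:dist} and Lemma \ref{lem:upper},
\begin{equation}\label{eq:L2}
\sup_a\|\log d_a\|_{L^2}\le C .
\end{equation}
Fix $\varepsilon>0$, and take $\delta,i_0$ from Lemma \ref{lem:junction}. Let $i\ge i_0$ and $M\ge1$. The number $\exp(Z_{i+k+M}-Z_i)$ is the volume spanned by the rows $r_{i+1},\dots,r_{i+k+M}$ after multiplication by $Q_i\oplus I_{k+M}$. These rows form a matrix
\[
\begin{pmatrix}A_i&B_1\\ B_2&R'\end{pmatrix},
\]
where the $M\times(M+k)$ block $R'$ has the law of $R_M$. Let $Z':=\frac12\log\det(R'R'^*)$, and let $O$ be a matrix whose columns form an orthonormal basis of the range of $R'^*$. Then $|\det(R'O)|=e^{Z'}$. Multiplication on the right by $I_k\oplus O$ does not increase the volume and produces a square matrix. Taking a Schur complement, we obtain
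\[
Z_{i+k+M}-Z_i\ge Z'+\log\big|\det\big(A_i-B_1O(R'O)^{-1}B_2\big)\big| .
\]
The matrices $Q_i,B_1,B_2,R'$ are jointly independent of $\Xi_i$. By Lemma \ref{lem:junction}, the last term is at least $\log\delta$ with probability at least $1-\varepsilon$. On the exceptional event we use \eqref{eq:L2} and Cauchy--Schwarz. This gives
\begin{equation}\label{eq:super}
\big\|\big(Z'-(Z_{i+k+M}-Z_i)\big)_+\big\|_{L^1}\le|\log\delta|+C(M+k)\sqrt\varepsilon .
\end{equation}

Divide the rows $i_0+1,\dots,n$ into consecutive groups of $M+k$ rows and a remainder of bounded size. For each $z$, the variables $Z'$ attached to different groups are iid with mean $Mf_M(z)$, where $f_M:=\E Z_M/M$. By \eqref{eq:L2}, their average converges to $Mf_M$ in $L^2$ as $n\to\infty$. Summing \eqref{eq:super} over the groups gives
\[
\epsilon_M:=\limsup_n\big\|(f_M-Z_n/n)_+\big\|_{L^1}\le\frac{|\log\delta|+C}M+C\sqrt\varepsilon .
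\]
Since $\varepsilon$ is arbitrary, $\epsilon_M\to0$ as $M\to\infty$.

Let $\bar f_M$ be the average of $f_M$ over $\D_K$. These numbers are bounded. The identity $|t|=2t_+-t$ gives
\[
\limsup_n\|f_M-Z_n/n\|_{L^1}\le2\epsilon_M+\limsup_n\bar f_n-\bar f_M .
\]
The right side tends to zero along a suitable sequence of $M$. Hence $Z_n/n$ is a Cauchy sequence in $L^1$. Its limit is also a limit of deterministic functions $f_M$, so it is deterministic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Suppose first that $\Pb(\xi=0)=0$. By Lemma \ref{lem:junction}, $\frac1n\log^-|\det A_{n-k}|\to0$ in measure. By \eqref{eq:det} and Proposition \ref{prop:growth}, $U_n\to\gamma$ in measure, for every $K$. Lemma \ref{lem:girko} gives convergence to
\[
\mu_{k,\xi}=\frac1{2\pi}\Delta\gamma .
\]

If $\E\big|\log|\xi|\big|<\infty$, we use the argument of Craig and Simon \cite{CS}. Since $d_a\ge|x_{a,a+k}|$, we have $\gamma\ge\E\log|\xi|-\frac12\log k$ almost everywhere. The subharmonic representative of $\gamma$ is therefore bounded below. If its Riesz measure had an atom, then Jensen's formula would make its circular means around that point tend to $-\infty$. So $\mu_{k,\xi}$ has no atoms.

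Suppose now that $\Pb(\xi=0)>0$. Call a positive multiple $s$ of $k$ a \emph{cut} if $x_{ij}=0$ whenever $i\le s<j$. This event depends only on the rows $s-k+1,\dots,s$ and has probability $\Pb(\xi=0)^{k(k+1)/2}$. Let $s_1<s_2<\cdots$ be the cuts, put $s_0:=0$, and let $B_l$ be the principal submatrix indexed by $(s_{l-1},s_l]$. For each $s$, the array $(x_{s+i,s+j})_{i,j\ge1}$ is a copy of $(x_{ij})$ independent of $\CF_s$. Hence the $B_l$ are iid, and $\E s_1<\infty$.

The matrix $X_n$ is block triangular. Its diagonal blocks are those $B_l$ with $s_l\le n$, together with one block whose size is almost surely $o(n)$. By the law of large numbers, $\mu_{X_n}$ converges almost surely to $\E[s_1\mu_{B_1}]/\E s_1$. If $\xi$ takes countably many values, then so does $B_1$, and this measure is purely atomic.
\end{proof}

\begin{rem}
In the study of Bohemian matrices the outermost diagonal is often set equal to $1$. Our proof for $\Pb(\xi=0)=0$ uses only that the entries $\xi_{a,a+k}$ are iid, nonzero, square integrable and independent of the other entries. It therefore gives a deterministic limit without atoms for that model too, for every $\xi$ of unit variance.
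\end{rem}

\appendix
\section{Auxiliary tools}

Below, $\boldsymbol\xi$ is a row vector of iid copies of $\xi$, of arbitrary finite length. The four lemmas are variants of standard estimates. We include proofs because we need bounds that do not depend on this length.

\begin{lem}\label{lem:PZ}
There is $c_0\in(0,1)$, depending only on $\xi$, such that for every deterministic matrix $B$ and row vector $f$,
\[
\Pb\big(\|\boldsymbol\xi B+f\|\ge c_0\|B\|_{\HS}\big)\ge c_0 .
\]
\end{lem}

\begin{proof}
Let $\zeta:=\boldsymbol\xi-\boldsymbol\xi'$, where $\boldsymbol\xi'$ is an independent copy. Then $\Pb(\|\boldsymbol\xi B+f\|\ge t)\ge\frac12\Pb(\|\zeta B\|\ge2t)$. Multiplying the $\zeta_j$ by independent signs does not change their law. Let $B_j$ be the rows of $B$. The Paley--Zygmund inequality in the signs shows that, given the $\zeta_j$, the signed sum has squared norm at least $\frac12\sum_j|\zeta_j|^2\|B_j\|^2$ with probability at least $1/12$. The variable $\sum_j\min(|\zeta_j|^2,1)\|B_j\|^2$ is at most $\|B\|_{\HS}^2$ and has mean $c\|B\|_{\HS}^2$. So it is at least $\frac c2\|B\|_{\HS}^2$ with probability at least $c/2$.
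\end{proof}

\begin{lem}\label{lem:lacunary}
Let $v$ be a deterministic vector, let $J_0\supset J_1\supset\dots\supset J_s$ be sets of indices, and put $w_l:=\|v_{J_l}\|$. Suppose that $w_{s-1}>0$ and that $w_{l+1}\le\theta w_l$ for $0\le l<s$, where $\theta\le1/2$. Then for every $f\in\C$,
\[
\Pb\big(|\boldsymbol\xi v-f|\le c_0w_{s-1}/4\big)\le(1-c_0)^s+Cs\theta^2 .
\]
\end{lem}

\begin{proof}
By changing $f$ we may assume that $\E\xi=0$. By Chebyshev's inequality, outside an event of probability at most $Cs\theta^2$ we have $|\sum_{j\in J_{l+1}}\xi_jv_j|\le c_0w_l/4$ for all $l<s$. There, the event in the statement implies
\[
\Big|\sum_{j\notin J_{l+1}}\xi_jv_j-f\Big|\le\frac{c_0w_l}2<c_0\|v_{J_l\setminus J_{l+1}}\|\qquad(0\le l<s).
\]
The $l$-th of these conditions depends only on the coordinates outside $J_{l+1}$. By Lemma \ref{lem:PZ}, it has probability at most $1-c_0$ given the coordinates outside $J_l$.
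\end{proof}

The next lemma is a dimension-free form of \cite[Proposition 5.1]{TV10}.

\begin{lem}\label{lem:proj}
If $Q$ is a deterministic matrix with $d$ orthonormal columns, then for every row vector $f$,
\[
\Pb\big(\|\boldsymbol\xi Q+f\|\le c\sqrt d\big)\le Ce^{-cd}.
\]
\end{lem}

\begin{proof}
Let $\phi(u):=|\E e^{2\mathrm i\Re(\xi u)}|$, and let $\zeta$ be the difference of two independent copies of $\xi$. For $|u|\le u_0$,
\[
\phi(u)^2=\E\cos(2\Re(\zeta u))\le1-c\,\E\big[(\Re(\zeta u))^2\one_{|\zeta|\le1/u_0}\big].
\]
If $u_0$ is small, the last expectation is a nonzero positive semidefinite quadratic form in $u$. So it is at least $c(\Re(\omega u))^2$ for some $\omega$ with $|\omega|=1$. Thus $\phi\le e^{-ch^2}$ on $\C$, where
\[
h(u):=\min\{|\Re(\omega u)|,(u_0-|u|)_+\}
\]
is $1$-Lipschitz. Let $\mathbf g$ be a standard complex Gaussian vector in $\C^d$, and let $Q_j$ be the rows of $Q$. Then
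\[
\E e^{-\|\boldsymbol\xi Q+f\|^2}=\E e^{2\mathrm i\Re((\boldsymbol\xi Q+f)\mathbf g)}\le\E e^{-c\psi(\mathbf g)^2},\qquad\psi(\mathbf g):=\Big(\sum_jh(Q_j\mathbf g)^2\Big)^{1/2}.
\]
The function $\psi$ is $1$-Lipschitz. Since $\|Q_j\|\le1$, we have $\E\psi^2\ge c\sum_j\|Q_j\|^2=cd$. Gaussian concentration gives $\E e^{-c\psi^2}\le Ce^{-c'd}$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:quad}
Let $\zeta:=\boldsymbol\xi-\E\boldsymbol\xi$, and fix $C_1>0$. As $k\to\infty$, we have $\E|\zeta B\zeta^*-\tr B|=o(k)$, uniformly over positive semidefinite matrices $B$ with $\|B\|\le C_1$ and $\tr B\le C_1k$.
\end{lem}

\begin{proof}
The off-diagonal part has second moment at most $2\|B\|_{\HS}^2\le2C_1^2k$. For the diagonal part, truncation at a level $t$ gives
\[
\E\Big|\sum_jB_{jj}(|\zeta_j|^2-1)\Big|\le tC_1\sqrt k+2C_1k\,\E\big[|\zeta_1|^2\one_{|\zeta_1|^2>t}\big].
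\]
Take $t:=k^{1/4}$.
\end{proof}

\begin{thm}[Theorem 2.1 from \cite{TV08}]\label{thm:TV}
Let $\xi$ have finite nonzero variance, and let $C_1>0$. There is $C_2>0$ with the following property. If $\Xi$ is a $k\times k$ matrix of iid copies of $\xi$, and $F$ is deterministic with $\|F\|\le k^{C_1}$, then the least singular value of $\Xi+F$ is at least $k^{-C_2}$ with probability at least $1-C_2/k$.
\end{thm}

\end{document}
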